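\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Sharp Gaussian approximation of a GLRT for detection with sensor arrays, for all dimensions and all channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the GLRT statistic for detecting a known signal of length $N$, received on $M$ sensors through $L$ paths, in Gaussian noise of unknown spatial covariance. For every $N\geq M+L$ and every channel, we give an explicit Gaussian approximation and determine its Kolmogorov error up to universal constants. No other Gaussian law has an error of smaller order. We also obtain the leading error term, relative error bounds in the tails, a necessary and sufficient condition for asymptotic normality, and the limit laws when this condition fails. The results hold for complex and real data, and thus cover the noncentral Wilks statistic of multivariate analysis of variance.
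\end{abstract}

\begin{IEEEkeywords}
Multichannel detection, GLRT, Wilks' lambda, Berry--Esseen bounds, random matrix theory
\end{IEEEkeywords}

\section{Introduction}

A receiver with many sensors often has to detect a training sequence whose length is not much larger than the number of sensors. The classical approximations of the generalized likelihood ratio test (GLRT) are then inaccurate. Several large system regimes have been proposed instead, each with its own formulas. For a given array and a given channel, one would like a single approximation whose error is known.

Under the null hypothesis $\mathrm H_0$, the GLRT statistic $\eta_N$ is a sum of independent variables and is well understood, see e.g. \cite{zheng}, \cite{he}, and \cite{wakaki} for error bounds. Less is known under the alternative $\mathrm H_1$. Expansions for fixed $M$ and $L$ are classical \cite{sugiura}. Hiltunen, Loubaton and Chevalier \cite{hlc} proved a central limit theorem when $M/N$ has a limit in $(0,1)$, $L$ is fixed and the channel is bounded. For large $L$, they proposed a heuristic approximation. The work closest to ours is \cite{hl}, where asymptotic normality is obtained when $L,M,N$ grow at the same rate. For proportional dimensions and real data, \cite{he} gives the limiting power against alternatives of fixed rank, and \cite{bodnar} treats linear statistics of Fisher matrices with a random noncentrality. We are not aware of a sharp error bound under $\mathrm H_1$ in high dimension, or of a result that is uniform in the dimensions and the channel. A sharp bound for a different null statistic, the log-determinant of a sample correlation matrix, appeared recently in \cite{zhao}.

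In the present paper, we assume only that $N\geq M+L$, which is needed for $\eta_N$ to be defined. The rank and the strength of the channel are arbitrary. We give explicit numbers $\mu_N,\sigma_N,\gamma_N$ such that the distance between the law of $\eta_N$ and $\mathcal N(\mu_N,\sigma_N^2)$ lies between two universal multiples of $\gamma_N$. The rate is $N^{-1/2}$ in the regime of \cite{hlc} and $N^{-1}$ in that of \cite{hl}. We also find exactly when the heuristic approximation of \cite{hlc} is valid. The main step is to show that the Laplace transform of the signal's contribution to $\eta_N$ has no zero in a disc of radius proportional to $N$, whatever the channel.

Section \ref{sec:problem} describes the model, and section \ref{sec:null} collects the facts needed under $\mathrm H_0$. Section \ref{sec:main} states the results and outlines the arguments, and section \ref{sec:conclusion} concludes. Complete proofs are in the Appendices.

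{\bf General notations.} The field $\mathbb K$ is either $\mathbb C$, in which case $\alpha=1$, or $\mathbb R$, in which case $\alpha=2$. A standard Gaussian matrix has independent entries with density proportional to $e^{-|z|^2/\alpha}$ on $\mathbb K$. The letters $K$ and $c$ denote positive universal constants which may change from line to line. The constants in $\cO(\cdot)$ are universal, and $a\asymp b$ means $cb\leq a\leq Kb$. We write $d_K$ for the supremum distance between distribution functions, and $\Phi$ for the distribution function of the real Gaussian law $\mathcal N(0,1)$.

\section{Presentation of the problem.}
\label{sec:problem}

The $M\times N$ observation matrix is ${\bf Y}={\bf H}{\bf S}+{\bf V}$. The $L\times N$ matrix ${\bf S}$ is known and has rank $L$, the $M\times L$ channel ${\bf H}$ is unknown, and ${\bf R}^{-1/2}{\bf V}$ is standard Gaussian for an unknown ${\bf R}>0$. Hypothesis $\mathrm H_0$ is ${\bf H}=0$. The GLRT compares to a threshold
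$$
\eta_N=\log\det({\bf Y}{\bf Y}^*)-\log\det\big({\bf Y}{\bf Y}^*-{\bf Y}{\bf S}^*({\bf S}{\bf S}^*)^{-1}{\bf S}{\bf Y}^*\big).
$$
Whitening the noise and rotating the samples as in \cite[Section II]{hlc} gives
\begin{equation}
\label{eq:eta}
\eta_N=\log\det\big({\bf V}_1{\bf V}_1^*+({\bf A}+{\bf V}_2)({\bf A}+{\bf V}_2)^*\big)-\log\det({\bf V}_1{\bf V}_1^*).
\end{equation}
Here ${\bf A}={\bf R}^{-1/2}{\bf H}({\bf S}{\bf S}^*)^{1/2}$, and ${\bf V}_1,{\bf V}_2$ are independent standard Gaussian matrices of sizes $M\times(N-L)$ and $M\times L$. For real data, $e^{-\eta_N}$ is Wilks' lambda with $L$ hypothesis and $N-L$ error degrees of freedom.

We set $r=\min(M,L)\leq N/2$ and denote by $\omega_1,\dots,\omega_r\geq0$ the squared singular values of ${\bf A}$. In the normalization of \cite{hlc}, the numbers $p_j=\omega_j/N$ are the $r$ largest eigenvalues of ${\bf H}^*{\bf H}/\sigma^2$. Two parameters govern the results:
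$$
g=N-M-L+1\geq1,\qquad \rho=\sum_{j=1}^r\frac{p_j}{1+p_j}\leq r .
$$
The first is the distance to the boundary where the test ceases to exist. The second is an effective number of paths.

\section{Standard analysis of $\eta_N$ under $\mathrm H_0$.}
\label{sec:null}

Let $\eta_{N,0}$ have the law of $\eta_N$ under $\mathrm H_0$. It is classical that $e^{-\eta_{N,0}}$ is a product of independent Beta variables with parameters $(N-L-i+1)/\alpha$ and $L/\alpha$, $i=1,\dots,M$ (see \cite[Section 10.5]{muirhead} for real data). With $\psi$ the digamma function, the cumulants of $\eta_{N,0}$ are therefore
\begin{equation}
\label{eq:nullcum}
\kappa^0_\ell=(-1)^\ell\sum_{i=1}^M\Big[\psi^{(\ell-1)}\Big(\frac{N-L-i+1}{\alpha}\Big)-\psi^{(\ell-1)}\Big(\frac{N-i+1}{\alpha}\Big)\Big].
\end{equation}
Put $n_{ij}=N+1-i-j\in[g,N]$ and $Z_\ell=\sum_{i,j}n_{ij}^{-\ell}$, where $1\le i\le M$ and $1\le j\le L$. The integral representation of $\psi$ gives
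\begin{equation}
\label{eq:levy}
\log\E e^{z\eta_{N,0}}=\sum_{i,j}\int_0^\infty(e^{\alpha zy}-1)\,e^{-n_{ij}y}\,\frac{1-e^{-y}}{1-e^{-\alpha y}}\,\frac{dy}{y},\qquad \mathrm{Re}\,z<g/\alpha .
\end{equation}
The middle fraction lies in $[1/2,1]$, so $\kappa^0_\ell\asymp Z_\ell$ for $\ell\leq4$. For complex data, $\kappa^0_\ell=(\ell-1)!\,Z_\ell$. Comparing $Z_\ell$ with $\int_0^M\int_0^L(g+a+b)^{-\ell}\,db\,da$, we get
\begin{equation}
\label{eq:Z}
Z_2\asymp\log(1+\vartheta),\qquad Z_3\asymp\frac{\vartheta}{g(1+\vartheta)},\qquad\text{where }\vartheta=\frac{ML}{g(N+1)} .
\end{equation}

\section{Main results.}
\label{sec:main}

\subsection{Contribution of the signal to $\eta_N$.}

Let $x$ be the positive solution of
\begin{equation}
\label{eq:x}
x+\sum_{j=1}^r\frac{\omega_j}{x+\omega_j}=N .
\end{equation}
It exists and is unique, because the equation also reads $(N-r)/x+\sum_j(x+\omega_j)^{-1}=1$. We set
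$$
q_j=\frac{\omega_j}{x+\omega_j},\qquad u_j=1-q_j,\qquad S_k=\sum_jq_ju_j^k,\qquad D=x-S_1=N-\sum_j(1-u_j^2).
$$
Both $x$ and $D$ belong to $[N/2,N]$. We define
\begin{align*}
m_1&=\sum_j\log\Big(1+\frac{\omega_j}{x}\Big)+N\log\frac xN+N-x+\frac{\alpha-1}{2}\log\frac{ND}{x^2},\\
m_2&=\alpha\log\frac ND,\qquad
m_3=\alpha^2\Big[\frac1D-\frac1N+\frac{1}{D^2}\sum_jq_ju_j^2(4-3q_j)+\frac{4S_2^2}{D^3}\Big].
\end{align*}
Since $\rho\leq\sum_jq_j\leq2\rho$ and $\rho\leq N-D\leq4\rho$, we have $m_2\asymp\rho/N$ and $m_3\asymp\rho/N^2$.

\begin{theorem}
\label{th:signal}
For all $N\geq M+L$ and all ${\bf H}$, the following hold.
\begin{enumerate}
\item[(i)] $\eta_N$ has the law of $\eta_{N,0}+\xi_N$, where $\xi_N\geq0$ is independent of $\eta_{N,0}$. The law of $\xi_N$ depends only on $\alpha$, $N$ and the nonzero $\omega_j$.
\item[(ii)] $\E e^{z\xi_N}$ is holomorphic and has no zero for $|z|\leq cN$. The cumulants $\kappa_\ell$ of $\xi_N$ satisfy $|\kappa_\ell|\leq\ell!\,K^\ell\rho\,N^{1-\ell}$ for all $\ell\geq2$.
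\item[(iii)] $\kappa_1=m_1+\cO(\rho/N^2)$, $\ \kappa_2=m_2+\cO(\rho/N^2)$ and $\kappa_3=m_3+\cO(\rho/N^3)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Item (i) is a probabilistic reading of Constantine's moment formula \cite{constantine}, \cite[Section 10.5]{muirhead}, and we claim no novelty for it. It explains the additive structure observed in \cite{hlc}. The new information is in (ii) and (iii).
\end{remark}

{\bf Outline of the proof.} At integer points, the Laplace transform of $\xi_N$ is an integral over random projectors. Inserting principal minors of the projector gives a closed linear differential system in the signal strength, which makes sense at complex points too. After taking a logarithm, the system obeys a weighted maximum principle. This gives (ii), and comparison with explicit approximate solutions gives (iii).

Several ingredients have known antecedents. The linear system is a relative of Aomoto's recursion \cite{aomoto} and of the equation of the Dunkl kernel along rays \cite{dejeu}. Estimating the logarithm of a family indexed by subsets goes back to Kirkwood and Thomas \cite{kt}. The approximate solutions come from the leading order loop equation of a one-matrix model. Zero-free regions of unitary integrals are studied in \cite{novak} for matrices of small norm, whereas the $\omega_j$ are unrestricted here.

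\subsection{Gaussian approximation of $\eta_N$.}

We set
$$
\mu_N=\kappa_1^0+m_1,\qquad\sigma_N^2=\kappa^0_2+m_2,\qquad\gamma_N=\frac{\kappa_3^0+m_3}{\sigma_N^3},\qquad X_N=\frac{\eta_N-\mu_N}{\sigma_N}.
$$
By (\ref{eq:Z}),
\begin{equation}
\label{eq:gamma}
\gamma_N\asymp\Big(\frac{\vartheta}{g(1+\vartheta)}+\frac{\rho}{N^2}\Big)\Big(\log(1+\vartheta)+\frac\rho N\Big)^{-3/2}.
\end{equation}

\begin{theorem}
\label{th:main}
There are universal constants $c,K>0$ such that, for all $N\geq M+L$ and all ${\bf H}$, the following hold.
\begin{enumerate}
\item[(i)] The error is of exact order $\gamma_N$:
$$
c\,\gamma_N\leq\inf_{a\in\mathbb R,\,b>0}d_K\big(\eta_N,\mathcal N(a,b^2)\big)\leq d_K\big(\eta_N,\mathcal N(\mu_N,\sigma_N^2)\big)\leq K\gamma_N .
$$
\item[(ii)] For $0\leq z\leq c\,\gamma_N^{-1/3}$ and both signs,
$$
\Big|\frac{\mathbb P(\pm X_N\geq z)}{1-\Phi(z)}-1\Big|\leq K\gamma_N(1+z^3).
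$$
\item[(iii)] The exactly standardized statistic $X_N^\circ=(\eta_N-\E\eta_N)/\sqrt{\mathrm{Var}\,\eta_N}$ satisfies
$$
\sup_z\Big|\mathbb P(X_N^\circ\leq z)-\Phi(z)-\frac{\gamma_N}{6}(1-z^2)\Phi'(z)\Big|\leq K\gamma_N^{4/3}.
$$
In particular, $d_K(X_N^\circ,\mathcal N(0,1))=\gamma_N/(6\sqrt{2\pi})+\cO(\gamma_N^{4/3})$.
\end{enumerate}
\end{theorem}

{\bf Outline of the proof.} Theorem \ref{th:signal} and (\ref{eq:levy}) control $\log\E e^{zX_N}$ in a complex rectangle. The upper bounds follow from Cram\'er's change of measure and Esseen's inequality. The lower bound holds because $\kappa_3^0$ and $m_3$ have the same sign, so that the skewness cannot cancel.

\begin{remark}
Theorem \ref{th:main} includes $\mathrm H_0$, so it describes the whole ROC curve. With the threshold $\kappa_1^0+z\sqrt{\kappa_2^0}$, the false alarm and miss probabilities are
$$
1-\Phi(z)+\cO\big(Z_3Z_2^{-3/2}\big)\qquad\text{and}\qquad\Phi\Big(\frac{z\sqrt{\kappa^0_2}-m_1}{\sigma_N}\Big)+\cO(\gamma_N).
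$$
Table \ref{table} evaluates (\ref{eq:gamma}) in the usual regimes.
\end{remark}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|}
\hline
Dimensions & Channel & Order of the error\\
\hline
(a) $M,L$ fixed & $\rho$ of order $1$ & $N^{-1/2}$\\
(b) $L$ fixed; $M,g$ of order $N$ & any & $N^{-1/2}$\\
(c) $L,M,g$ of order $N$ & any & $N^{-1}$\\
(d) $g$ of order $N$; any $L,M$ & any & $(ML+N\rho)^{-1/2}$\\
(e) $L,M$ of order $N$; $g$ fixed & any & $(\log N)^{-3/2}$\\
\hline
\end{tabular}
\caption{Exact order of the error of the Gaussian approximation}
\label{table}
\end{table}

\subsection{Range of the central limit theorem.}

We now let $N\to\infty$, with $M$, $L$ and ${\bf H}$ depending on $N$ in any way.

\begin{theorem}
\label{th:iff}
Some affine normalization of $\eta_N$ converges in distribution to $\mathcal N(0,1)$ if and only if
$$
\Theta_N=\frac gN\,(ML+g\rho)\to\infty ,
$$
and in that case $X_N$ does. If $\Theta_N$ is bounded, every subsequence has a further subsequence along which one of the following holds.
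\begin{enumerate}
\item[(a)] $M$ and $L$ are constant, $\sum_j\omega_j\to\omega<\infty$, and $2N\eta_N/\alpha$ converges in distribution to the $\chi^2$ law with $2ML/\alpha$ degrees of freedom and noncentrality $2\omega/\alpha$.
\item[(b)] $g$ and $r$ are constant, and $\eta_N-\mu_N$ converges in distribution to $-\sum_{i=1}^r(\log\Gamma_i-\E\log\Gamma_i)$, where the $\Gamma_i$ are independent Gamma variables of shapes $(g+i-1)/\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Validity of the approximation of \cite{hlc}.}

For complex data, Claim 1 of \cite{hlc} proposes the law
$$
\mathcal G_N=\mathcal N\Big(\tilde\eta_N+\sum_j\log(1+p_j),\ \tilde\delta_N+\frac1N\sum_j\big[1-(1+p_j)^{-2}\big]\Big).
$$
The quantities $\tilde\eta_N$ and $\tilde\delta_N$ of that paper are equal to $\int_0^M\int_0^L(N-a-b)^{-\ell}\,db\,da$ for $\ell=1$ and $\ell=2$ respectively.

\begin{corollary}
\label{cor}
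Let $\alpha=1$ and $\min(M,L,N-M-L)\geq\varepsilon N$ for some $\varepsilon>0$. Up to constants depending only on $\varepsilon$, the distance $d_K(\eta_N,\mathcal G_N)$ is of order $\min\{1,(1+\rho^2)/N\}$. Hence it tends to $0$ if and only if $\rho=o(\sqrt N)$.
\end{corollary}

The approximation is thus valid when $\sum_jp_j$ is bounded. It fails when a positive fraction of the $p_j$ are of order one, its mean being then too small by an amount of order $N$.

\section{Conclusion.}
\label{sec:conclusion}

We have determined the accuracy of the Gaussian approximation of $\eta_N$ for all dimensions and all channels, and hence the exact range of its central limit theorem. The approximation only requires solving the scalar equation (\ref{eq:x}). We have not computed numerical values of the universal constants. Non-Gaussian noise, and tail probabilities beyond the range of Theorem \ref{th:main}(ii), are not treated.

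\appendices

\section{Useful technical results.}
\label{app:A}

Let $\phi(s)=\E e^{-s\eta_N/\alpha}/\E e^{-s\eta_{N,0}/\alpha}$. For an integer $s\geq1$, let ${\bs\Pi}$ be the orthogonal projector on a uniformly distributed $s$-dimensional subspace of $\mathbb K^{N+s}$. Put $\omega_j=0$ for $j>r$, and ${\bs\Omega}=\mathrm{diag}(\omega_1,\dots,\omega_{N+s})$.

\begin{proposition}
\label{prop:proj}
For every integer $s\geq1$, $\phi(s)=\E\exp(-\Tr({\bs\Omega}{\bs\Pi})/\alpha)$.
\end{proposition}

{\bf Proof.} We write $\propto$ for equality up to a factor independent of ${\bf A}$. Multiplying a Wishart density by the power $s/\alpha$ of the determinant adds $s$ degrees of freedom. Hence $\phi(s)\propto\E\det({\bf U}{\bf U}^*)^{-s/\alpha}$, where ${\bf U}-({\bf A},0)$ is standard Gaussian of size $M\times(N+s)$. We use $\det({\bf U}{\bf U}^*)^{-s/\alpha}\propto\int_{\mathbb K^{M\times s}}e^{-\Tr({\bf Z}^*{\bf U}{\bf U}^*{\bf Z})/\alpha}d{\bf Z}$ and integrate over ${\bf U}$:
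$$
\phi(s)\propto\int e^{-\Tr({\bf A}{\bf A}^*{\bf B})/\alpha}\det({\bf I}+{\bf Z}{\bf Z}^*)^{-(N+s)/\alpha}d{\bf Z},\qquad{\bf B}={\bf Z}{\bf Z}^*({\bf I}+{\bf Z}{\bf Z}^*)^{-1}.
$$
The normalized determinant is the density of ${\bf Z}={\bf W}^{-1/2}{\bf G}$, where ${\bf W}$ is standard Wishart with $N$ degrees of freedom and ${\bf G}$ is an independent standard Gaussian $M\times s$ matrix. Then ${\bf B}$ has the same eigenvalues as $({\bf W}+{\bf G}{\bf G}^*)^{-1/2}{\bf G}{\bf G}^*({\bf W}+{\bf G}{\bf G}^*)^{-1/2}$, which has the law of the upper left $M\times M$ block of ${\bs\Pi}$. Both matrices have laws invariant under unitary (for $\mathbb K=\mathbb R$, orthogonal) conjugation, so these laws coincide. The case ${\bf A}=0$ fixes the constant. \qed

{\bf Proof of Theorem \ref{th:signal}(i).} We use the following properties of the real or complex zonal polynomials $\mathcal C_\lambda$, indexed by Young diagrams \cite{james}. They are symmetric polynomials in the eigenvalues, unchanged by adding zero eigenvalues. They are nonnegative on positive semidefinite matrices, and vanish if $\lambda$ has more rows than the rank. Moreover, for Haar distributed ${\bf U}$ of size $n$,
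$$
\sum_{|\lambda|=k}\mathcal C_\lambda({\bf X})=(\Tr\,{\bf X})^k,\qquad\E\,\mathcal C_\lambda({\bf X}{\bf U}{\bf X}'{\bf U}^*)=\frac{\mathcal C_\lambda({\bf X})\,\mathcal C_\lambda({\bf X}')}{\mathcal C_\lambda({\bf I}_n)},
$$
and $\mathcal C_\lambda({\bf I}_n)$ equals $\prod_{(i,j)\in\lambda}(n-i+1+\alpha(j-1))$ up to a factor independent of $n$.

Since ${\bf I}-{\bs\Pi}$ has rank $N$, expanding $\exp(\Tr({\bs\Omega}({\bf I}-{\bs\Pi}))/\alpha)$ gives, for integers $s\geq1$,
\begin{equation}
\label{eq:mix}
\phi(s)=\sum_\lambda\pi_\lambda\prod_{(i,j)\in\lambda}\frac{\nu_{ij}}{\nu_{ij}+s},\qquad\nu_{ij}=N-i+1+\alpha(j-1),\qquad\pi_\lambda=e^{-\Tr\,{\bs\Omega}/\alpha}\,\frac{\mathcal C_\lambda({\bs\Omega}/\alpha)}{|\lambda|!}.
\end{equation}
Here $\pi$ is a probability on diagrams with at most $r$ rows, under which $|\lambda|$ is Poisson with mean $\Tr\,{\bs\Omega}/\alpha$. Draw $\lambda$ from $\pi$, take independent standard exponential variables $\mathcal E_{ij}$, and put $\xi_N=\alpha\sum_{(i,j)\in\lambda}\mathcal E_{ij}/\nu_{ij}$. Then $e^{-\eta_N/\alpha}$ and $e^{-(\eta_{N,0}+\xi_N)/\alpha}$ lie in $[0,1]$ and have the same moments, hence the same law. \qed

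From now on $\phi(s)=\E e^{-s\xi_N/\alpha}$. As $\nu_{ij}>N/2$, each factor in (\ref{eq:mix}) has modulus at most $2$ on the half-plane $\mathcal H=\{\mathrm{Re}\,s>-N/4\}$. So $\phi$ is bounded and holomorphic on $\mathcal H$.

We now scale the signal. We put $w_j=t\omega_j$, and {\em a dot denotes $t\,d/dt$}. For $I\subset\{1,\dots,r\}$ we write $n=|I|$ and $w(I)=\sum_{i\in I}w_i$, and similarly $u(I)$ and $q(I)$. The sets $I+j$ and $I-i$ are obtained by adding or removing one element.

\begin{proposition}
\label{prop:ode}
For $s\in\mathcal H$, the system
\begin{equation}
\label{eq:ode}
\alpha\dot\Psi_I+\big[w(I)+n(N+s-n+1)\big]\Psi_I+\sum_{j\notin I}w_j\Psi_{I+j}=(s-n+1)\sum_{i\in I}\Psi_{I-i}
\end{equation}
has a unique solution entire in $t$ with $\Psi_\emptyset(0)=1$. It is holomorphic in $(t,s)$, and $\Psi_\emptyset(1)=\phi(s)$. For $s=0$ it is $\Psi_I=\mathbf 1_{I=\emptyset}$.
\end{proposition}

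{\bf Proof.} The coefficients $\Psi_{I,k}$ of $t^k$ must satisfy
$$
\big[\alpha k+n(N+s-n+1)\big]\Psi_{I,k}=(s-n+1)\sum_{i\in I}\Psi_{I-i,k}-\omega(I)\Psi_{I,k-1}-\sum_{j\notin I}\omega_j\Psi_{I+j,k-1}.
$$
On $\mathcal H$, the bracket has modulus at least $k$, and at least $|s-n+1|/5$ if $n\geq1$; it vanishes only for $k=n=0$. The coefficients are thus determined by induction on $k$ and $n$. They satisfy $|\Psi_{I,k}|\leq B^{k+1}/k!$, where $B$ depends on $r$ and the $\omega_j$ but not on $s$. This gives existence and uniqueness, and shows that $\Psi_\emptyset(1)$ is bounded and holomorphic on $\mathcal H$. The case $s=0$ is immediate. A bounded holomorphic function on $\mathcal H$ which vanishes at all positive integers is zero. It is therefore enough to prove $\Psi_\emptyset(1)=\phi(s)$ for integers $s\geq1$.

For such $s$, let $f=\exp(-t\,\Tr({\bs\Omega}{\bs\Pi})/\alpha)$ and $\Delta_I=\det{\bs\Pi}_{II}$, where indices now range up to $N+s$. We show that $\Psi_I=\E[f\Delta_I]$ solves (\ref{eq:ode}). For $i\in I$ and $j\notin I$, put $a_{ji}=({\bs\Pi}_{jI}\,\mathrm{adj}\,{\bs\Pi}_{II})_i$. Conjugate ${\bs\Pi}$ by the rotation of angle $\theta$ and phase $\zeta\in\mathbb K$, $|\zeta|=1$, in the coordinates $i,j$. Then $\Delta_I$ becomes
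$$
\cos^2\theta\,\Delta_I+\sin^2\theta\,\Delta_{I-i+j}+2\sin\theta\cos\theta\,\mathrm{Re}(\zeta a_{ji}),
$$
and $\Tr({\bs\Omega}{\bs\Pi})$ has derivative $2(\omega_i-\omega_j)\mathrm{Re}(\zeta\Pi_{ji})$ at $\theta=0$. By invariance, $\E[\partial_\theta(f\,\partial_\theta\Delta_I)]=0$. We take $\zeta=1$ in the real case, and average over $\zeta\in\{1,\mathrm i\}$ in the complex case. In both cases,
\begin{equation}
\label{eq:ibp}
\Psi_{I-i+j}-\Psi_I=(w_i-w_j)\,\E\big[f\,\mathrm{Re}(a_{ji}\Pi_{ij})\big].
\end{equation}
The Schur complement formula and ${\bs\Pi}^2={\bs\Pi}$ give, respectively,
$$
\sum_{i\in I}a_{ji}\Pi_{ij}=\Pi_{jj}\Delta_I-\Delta_{I+j},\qquad\sum_{j\notin I}a_{ji}\Pi_{ij}=(1-\Pi_{ii})\Delta_I .
$$
Together they imply $\sum_{j\notin I}\Delta_{I+j}=(s-n)\Delta_I$. We sum (\ref{eq:ibp}) over $i\in I$ and $j\notin I$. By the last identity applied to $I-i$, the left side gives $(s-n+1)\sum_i\Psi_{I-i}-n(N+s-n+1)\Psi_I$. The right side gives $w(I)\Psi_I+\alpha\dot\Psi_I+\sum_{j\notin I}w_j\Psi_{I+j}$. This is (\ref{eq:ode}), and Proposition \ref{prop:proj} concludes. \qed

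\section{Proof of Theorem \ref{th:signal}(ii) and (iii).}
\label{app:B}

\subsection{The logarithm of the system.}

We identify a family $(\Psi_I)$ with $\sum_I\Psi_I\prod_{i\in I}\epsilon_i$, where $\epsilon_1,\dots,\epsilon_r$ commute and $\epsilon_j^2=0$. Let $\partial_j\Psi$ be the coefficient of $\epsilon_j$ in $\Psi$. The operators $\epsilon_j\partial_j$ are derivations, and $\nn=\sum_j\epsilon_j\partial_j$ multiplies $\Psi_I$ by $n$. System (\ref{eq:ode}) reads
$$
\alpha\dot\Psi+\sum_jw_j(\epsilon_j\partial_j+\partial_j)\Psi+(N+s+1)\nn\Psi-\nn^2\Psi=\Big(\sum_j\epsilon_j\Big)(s-\nn)\Psi .
$$
Where $\Psi_\emptyset\neq0$, write $\Psi=\Psi_\emptyset e^C$ with $C_\emptyset=0$. We have $\nn^2e^C=e^C(\nn^2C+(\nn C)^2)$ and $\partial_je^C=e^C(\partial_jC-\epsilon_j(\partial_jC)^2)$. Dividing the system by $\Psi$, we obtain
\begin{equation}
\label{eq:log}
\alpha\dot\Psi_\emptyset=-\Psi_\emptyset\sum_jw_jC_j,\qquad\cL C=s\delta-s\,\nn C+Q(C,C).
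\end{equation}
Here $C_j=C_{\{j\}}$ and $\delta_I=\mathbf 1_{n=1}$, while for $I\neq\emptyset$,
\begin{align*}
(\cL C)_I&=\alpha\dot C_I+\big[w(I)+n(N-n+1)\big]C_I+\sum_{j\notin I}w_jC_{I+j}+(n-1)\sum_{i\in I}C_{I-i},\\
Q(B,C)&=(\nn B)(\nn C)+\sum_jw_j\epsilon_j(\partial_jB)(\partial_jC).
\end{align*}

\subsection{A maximum principle.}

Let $b_n=(3/2)^n(n+4)^{-2}$. For $n\geq1$ we have $b_n\leq b_{n+1}\leq\frac32b_n$ and $\sum_{k=1}^{n-1}b_kb_{n-k}\leq Kb_n$. For $T\in[0,1]$ and families that are smooth in $t$, we define
$$
W_I=b_n(n-1)!\prod_{i\in I}\frac1{N/8+w_i},\qquad\|C\|=\sup_{t\leq T,\,I\neq\emptyset}\frac{|C_I|}{W_I},\qquad\|C\|_*=\sup_{t\leq T,\,I\neq\emptyset}\frac{|C_I|}{nW_I}.
$$
When $T=1$, we also put $\cJ(C)=\int_0^1\sum_j\omega_jC_j\,dt$.

\begin{lemma}
\label{lem:max}
It holds that
$$
\|C\|\leq\frac8N\|\cL C\|_*,\qquad|\cJ(C)|\leq K\frac\rho N\|\cL C\|_*,\qquad\|Q(B,C)\|_*\leq K\|B\|\,\|C\|.
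$$
\end{lemma}

{\bf Proof.} Assume $C\neq0$, and take $(t,I)$ where $|C_I|/W_I$ is maximal. At this point,
$$
\mathrm{Re}(\dot C_I/C_I)\geq\dot W_I/W_I=-\sum_{i\in I}\frac{w_i}{N/8+w_i},
$$
both sides being zero if $t=0$. We also have $w_jW_{I+j}\leq\frac32nW_I$ and, for $n\geq2$, $(n-1)W_{I-i}\leq(N/8+w_i)W_I$. For $n\geq2$, as $r\leq N/2$ and $\alpha\leq2$,
$$
\mathrm{Re}\frac{(\cL C)_I}{C_I}\geq n\Big[N-n+1-\alpha-\frac32(r-n)-\frac N8\Big]\geq\frac{nN}{8}.
$$
For $I=\{i\}$ the last sum in $\cL$ is absent. Since $N\geq2$ and $2w/(1/4+w)\leq w+3/2$, the same real part is at least $N-\frac32r\geq N/4$. This proves the first bound.

The first bound and the definition of $(\cL C)_j$ give $|\alpha\dot C_j+(N+w_j)C_j|\leq K\|\cL C\|_*/(N+w_j)$. At a nonzero maximum of $(N+w_j)^2|C_j|$,
$$
\alpha\,\mathrm{Re}(\dot C_j/C_j)\geq-\frac{4w_j}{N+w_j}\geq-\frac{N+w_j}{2}.
$$
Hence $|C_j|\leq K\|\cL C\|_*(N+w_j)^{-2}$ for all $t$. The second bound follows from $\sum_j\int_0^1\omega_j(N+t\omega_j)^{-2}dt=\rho/N$.

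Finally, we group the terms of $Q(B,C)_I$ by the sizes of the subsets, and use $w_j\leq N/8+w_j$:
$$
|Q(B,C)_I|\leq\|B\|\,\|C\|\;n!\,\Big(\sum_{k=1}^{n-1}b_kb_{n-k}+\sum_{k=1}^nb_kb_{n+1-k}\Big)\prod_{i\in I}\frac1{N/8+w_i}.
$$
This is at most $K\|B\|\,\|C\|\,nW_I$. \qed

\subsection{Approximate solutions.}

For real $y$, let
$$
P(y)=e^y-N+\sum_j\frac{w_j}{e^y+w_j},\qquad F_I(y)=(-1)^{n-1}(n-1)!\prod_{i\in I}\frac{1}{e^y+w_i}.
$$
From now on $x,q_j,u_j,S_k,D$ and $m_\ell$ are computed with $w_j$ in place of $\omega_j$. They are smooth functions of $t$, and $m_\ell=0$ at $t=0$. The zero of $P$ is $y_*=\log x$. Its derivatives $P_l=\partial_y^lP(y_*)$ are $\cO(N)$ for $l\leq5$, and
\begin{equation}
\label{eq:P}
P_1=D,\qquad P_2=D+2S_2,\qquad P_3=D+6\sum_jq_j^2u_j^2 .
\end{equation}
At fixed $y$, $\dot P=e^y-\partial_yP$. Consequently,
\begin{equation}
\label{eq:flow}
\dot y_*=1-x/D=-S_1/D,\qquad\dot P_l=x\,(1-P_{l+1}/P_1).
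\end{equation}
For each fixed $l$, we have $|\partial_y^lF_I|\leq K_ln^l|F_I|$. As $x\geq N/8$ and $b_n$ grows exponentially, we also have $n^l|F_I(y_*)|\leq K_lW_I$. Thus {\em a family bounded by $|F_I(y_*)|$ times a fixed polynomial in $n$ has bounded norms}.

We need two identities. First, $F_{I+j}=-nF_I/(e^y+w_j)$, and $(n-1)F_{I-i}=-(e^y+w_i)F_I$ for $n\geq2$. At fixed $y$, with $q_i=1-u_i=w_i/(e^y+w_i)$, this gives
\begin{equation}
\label{eq:LF}
(\cL F(y))_I=\delta_I-nP(y)F_I-\big[n(u(I)-1)+\alpha q(I)\big]F_I .
\end{equation}
Second, $F(y)=\log(1+U)$ with $U=\sum_i\epsilon_i/(e^y+w_i)$, so that $\nn F=U/(1+U)$. With $U'$ the value of $U$ at $y'$,
$$
Q(F(y),F(y'))=\frac{UU'+(e^yU-e^{y'}U')/(e^y-e^{y'})}{(1+U)(1+U')}=\nn\,\frac{e^yF(y)-e^{y'}F(y')}{e^y-e^{y'}} .
$$
Equivalently,
\begin{equation}
\label{eq:QF}
2Q(F(y),F(y'))-\nn\big(F(y)+F(y')\big)=\coth\Big(\frac{y-y'}{2}\Big)\,\nn\big(F(y)-F(y')\big).
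\end{equation}
Let $F^*=F(y_*)$. As $\partial_yF_I=-u(I)F_I$, (\ref{eq:flow}) and (\ref{eq:LF}) give
\begin{equation}
\label{eq:R}
(\cL F^*)_I=\delta_I-\cR_IF_I^*,\qquad\cR_I=nu(I)+(\alpha-1)n-\alpha\frac xDu(I).
\end{equation}
In particular, $\|F^*\|+\|\cL F^*-\delta\|_*\leq K$.

\subsection{Proof of (ii).}

Suppose that $\Psi_\emptyset\neq0$ on $[0,T]$. By (\ref{eq:log}), (\ref{eq:R}) and Lemma \ref{lem:max},
\begin{equation}
\label{eq:boot}
\|\cL(C-sF^*)\|_*\leq K\big(|s|+|s|\,\|C\|+\|C\|^2\big).
\end{equation}
So, for a universal $K_0\geq1$,
$$
\|C\|\leq K_0\big(|s|+(|s|\,\|C\|+\|C\|^2)/N\big).
$$
Let $\varepsilon_0=1/(4K_0)$ and $|s|\leq\varepsilon_0^2N$. If $\|C\|\leq\varepsilon_0N$, it follows that $\|C\|\leq2K_0|s|\leq\varepsilon_0N/2$. Thus $\|C\|$ never lies in $(\varepsilon_0N/2,\varepsilon_0N]$.

For $(s,T)=(0,0)$ we have $C=0$. We first move $s$ in the disc with $T=0$, where $\Psi_\emptyset=1$, and then increase $T$. By continuity, $\|C\|\leq2K_0|s|$ as long as $\Psi_\emptyset\neq0$. The first equation of (\ref{eq:log}) then prevents $\Psi_\emptyset$ from reaching zero. So we may take $T=1$, the function $\phi$ has no zero in the disc, and
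$$
\sum_{\ell\geq1}\frac{(-s)^\ell\kappa_\ell}{\ell!\,\alpha^{\ell-1}}=\alpha\log\phi(s)=-\cJ(C).
$$
By (\ref{eq:boot}) and Lemma \ref{lem:max}, $|\cJ(C)-s\cJ(F^*)|\leq KN\rho$ in the disc. Cauchy's inequalities give (ii). \qed

\subsection{Proof of (iii).}

Write $C=\sum_{\ell\geq1}s^\ell C^{(\ell)}$. For $\ell\leq3$, Cauchy's inequalities give $\|C^{(\ell)}\|\leq KN^{1-\ell}$. Moreover $\kappa_\ell=(-\alpha)^{\ell-1}\ell!\,\cJ(C^{(\ell)})$, and
\begin{equation}
\label{eq:orders}
\cL C^{(1)}=\delta,\qquad\cL C^{(2)}=Q(C^{(1)},C^{(1)})-\nn C^{(1)},\qquad\cL C^{(3)}=2Q(C^{(2)},C^{(1)})-\nn C^{(2)}.
\end{equation}

\underline{First step: the mean.} For any family $h$ with $h_\emptyset=0$, the family $hF^*=(h_IF_I^*)$ satisfies
$$
\frac{(\cL(hF^*))_I}{F_I^*}=\alpha\dot h_I-\cR_Ih_I-\Big\{n\sum_{j\notin I}q_j(h_{I+j}-h_I)+\sum_{i\in I}\frac x{u_i}(h_{I-i}-h_I)\Big\}.
$$
We choose
$$
h_I=\frac1D\Big[\sum_{i,j\in I,\ i<j}u_iu_j+(\alpha-1)\sum_{i\in I}(\beta u_i-u_i^2)\Big],\qquad\beta=1-\frac{S_2}{D}.
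$$
By (\ref{eq:flow}), $h_I$ and $\dot h_I$ are $\cO(n^2/N)$. In the braces, we insert the expression of $h_{I+j}-h_I$ and extend the first sum to all $j$, at a cost $\cO(n^3/N)$. The braces become
$$
\frac nD\big[S_1u(I)+(\alpha-1)(\beta S_1-S_2)\big]-\frac xD\big[(n-1)u(I)+(\alpha-1)(\beta n-u(I))\big].
$$
This equals $-\cR_I$, because $x-S_1=D$. Together with (\ref{eq:R}), we get $\|\cL(C^{(1)}-F^*-hF^*)\|_*\leq K/N$. By Lemma \ref{lem:max},
$$
\kappa_1=\int_0^1\Big[\sum_jq_j+(\alpha-1)\Big(\frac{S_1}{D}-\frac{xS_2}{D^2}\Big)\Big]\frac{dt}{t}+\cO(\rho/N^2).
$$
The bracket is $\dot m_1$. Indeed, the part of $m_1$ without the factor $\alpha-1$ is stationary in $x$ by (\ref{eq:x}), and so contributes $\sum_jq_j$. For the other part, we use $\dot y_*=-S_1/D$ and $\dot D=-2xS_2/D$. This proves the estimate of $\kappa_1$.

\underline{Second step: approximation of $C^{(2)}$ and $C^{(3)}$.} For a smooth function $f$ of $y$, let $\tilde f=(f-f(y_*))/P$, and define
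$$
\cM_1(f)=f(y_*),\qquad\cM_2(f)=-\partial_y\tilde f(y_*),\qquad\cM_3(f)=-\cM_2\Big(\coth\Big(\frac{y-y_*}{2}\Big)\big(\tilde f-\tilde f(y_*)\big)\Big).
$$
Each $\cM_\ell(f)$ is a linear combination of derivatives of $f$ at $y_*$, of order at most $4$. The coefficients are polynomials in $P_1^{-1},P_2,P_3,P_4$, homogeneous of degree $1-\ell$ in $(P_1,\dots,P_4)$. By (\ref{eq:flow}), these coefficients and their dots are $\cO(N^{1-\ell})$. For $\ell=2,3$ we have $\cM_\ell(1)=\cM_\ell(P)=0$.

Put $\hat C^{(\ell)}=\cM_\ell(F)$, so that $\hat C^{(1)}=F^*$ and $\|\hat C^{(\ell)}\|\leq KN^{1-\ell}$. Applying $\cM_\ell$ to (\ref{eq:LF}) gives
$$
\big\|\cL\hat C^{(\ell)}-\cM_\ell(1)\delta+\nn\,\cM_\ell(PF)\big\|_*\leq KN^{1-\ell}.
$$
The error collects the last term of (\ref{eq:LF}) and the terms where the dot falls on $y_*$ or on the coefficients. As $\widetilde{PF}=F$, identity (\ref{eq:QF}) gives
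$$
-\nn\,\cM_2(PF)=Q(\hat C^{(1)},\hat C^{(1)})-\nn\hat C^{(1)},\qquad-\nn\,\cM_3(PF)=2Q(\hat C^{(2)},\hat C^{(1)})-\nn\hat C^{(2)}.
$$
So the $\hat C^{(\ell)}$ solve (\ref{eq:orders}) up to errors of norm $\|\cdot\|_*$ at most $KN^{1-\ell}$. Lemma \ref{lem:max} then yields, successively for $\ell=1,2,3$,
$$
\|\cL(C^{(\ell)}-\hat C^{(\ell)})\|_*\leq KN^{1-\ell},\qquad\|C^{(\ell)}-\hat C^{(\ell)}\|\leq KN^{-\ell}.
$$
Since $\sum_jw_jF_j(y)=P(y)-e^y+N$, the bound on $\cJ$ gives
\begin{equation}
\label{eq:k23}
\kappa_2=2\alpha\int_0^1\cM_2(e^y)\frac{dt}t+\cO(\rho/N^2),\qquad\kappa_3=-6\alpha^2\int_0^1\cM_3(e^y)\frac{dt}t+\cO(\rho/N^3).
\end{equation}

\underline{Third step: integration.} Let $a_l=P_{l+1}/P_1$ and $\tau=y-y_*$. For $f=e^y$, we have $\tilde f=\frac xD(1+f_1\tau+f_2\tau^2+f_3\tau^3+\cdots)$, where
$$
f_1=\frac{1-a_1}{2},\qquad f_2=\frac{1-a_2}{6}-\frac{a_1f_1}{2},\qquad f_3=\frac{1-a_3}{24}-\frac{a_1f_2}{2}-\frac{a_2f_1}{6}.
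$$
By (\ref{eq:flow}), $2\alpha\cM_2(e^y)=\alpha x(a_1-1)/D=\dot m_2$. Using $\coth(\tau/2)=2/\tau+\tau/6+\cdots$, we find
$$
\cM_3(e^y)=\frac{x}{D^2}\Big(2f_3+\frac{f_1}{6}-a_1f_2\Big)=\frac{x}{12D^2}\Big[(1-2a_2+6a_1^2)(1-a_1)-4a_1(1-a_2)+1-a_3\Big].
$$
On the other hand, by (\ref{eq:P}),
$$
\frac{m_3}{\alpha^2}=\frac1{2P_1}-\frac{P_3}{2P_1^2}+\frac{P_2^2}{P_1^3}-\frac1N .
$$
Differentiating with $\dot P_l=x(1-a_l)$ gives $\dot m_3=-6\alpha^2\cM_3(e^y)$. The two main terms in (\ref{eq:k23}) are therefore $m_2$ and $m_3$. \qed

\section{Proofs of Theorems \ref{th:main} and \ref{th:iff} and of Corollary \ref{cor}.}
\label{app:C}

We drop the index $N$. We have $\sigma^2\asymp Z_2+\rho/N$ and $\gamma\sigma^3\asymp Z_3+\rho/N^2$. Also $Z_\ell\geq g^{-\ell}$ and $Z_2/N\leq Z_3\leq Z_2/g$. Hence
\begin{equation}
\label{eq:sizes}
c\,\max\Big\{\frac1{(g\sigma)^3},\frac1{N\sigma}\Big\}\leq\gamma\leq\frac K{g\sigma},\qquad cN^{-2}\leq\gamma\leq K,
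\end{equation}
where we used $c/g\leq\sigma\leq KN$.

We use Esseen's inequality \cite[Section XVI.3]{feller}. Let $G_1$ be a distribution function, and $G_2$ a function of bounded variation with the same limits at $\pm\infty$ and $|G_2'|\leq K$. Their Fourier--Stieltjes transforms then satisfy, for every $T>0$,
$$
\sup|G_1-G_2|\leq K\int_{-T}^T|\hat G_1(v)-\hat G_2(v)|\frac{dv}{|v|}+\frac KT .
$$

{\bf Proof of Theorem \ref{th:main}.}

\underline{First step: upper bound in (i), and (ii).} Let $R(z)=\log\E e^{zX}-z^2/2$ on the rectangle $|\mathrm{Re}\,z|\leq c_1\gamma^{-1/3}$, $|\mathrm{Im}\,z|\leq c_1/\gamma$. If $c_1$ is small, (\ref{eq:sizes}) shows that $|\mathrm{Re}\,z|/\sigma\leq g/(2\alpha)$ there, and that $|z|/\sigma$ is at most a small multiple of $N$. We apply $|e^w-1-w|\leq|w|^2e^{|\mathrm{Re}\,w|}$ to the derivative of (\ref{eq:levy}), and we sum the cumulant series of $\xi$. This gives
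$$
|R'(z)|\leq\frac{|\kappa_1-m_1|}{\sigma}+\frac{|\kappa_2-m_2|}{\sigma^2}|z|+K\frac{Z_3+\rho/N^2}{\sigma^3}|z|^2\leq K\gamma(1+|z|^2).
$$
For the last inequality, note that $\rho/(N^2\sigma)$ and $\rho/(N^2\sigma^2)$ are both at most $K/(N\sigma)$.

Fix $0\leq z\leq c_1\gamma^{-1/3}$, and let $\E_z$ be the expectation under the probability with density proportional to $e^{zX}$. Under it, $Y=X-z$ has characteristic function $\exp(-v^2/2+R(z+\mathrm iv)-R(z))$. Let $T=c_2/\gamma$ with $c_2$ small. For $|v|\leq T$,
$$
|R(z+\mathrm iv)-R(z)|\leq K\gamma|v|(1+z^2+v^2)\leq K+v^2/4 .
$$
The characteristic function thus differs from $e^{-v^2/2}$ by at most $K\gamma(1+z^2)|v|(1+v^2)e^{-v^2/4}$. By Esseen's inequality, the law of $Y$ is within $K\gamma(1+z^2)$ of $\mathcal N(0,1)$. For $z=0$, this is the upper bound in (i). In general,
$$
\mathbb P(X\geq z)=e^{R(z)-z^2/2}\,\E_z\big[e^{-zY}\mathbf 1_{Y\geq0}\big]=e^{R(z)-z^2/2}\Big[e^{z^2/2}(1-\Phi(z))+\cO\big(\gamma(1+z^2)\big)\Big].
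$$
Since $e^{z^2/2}(1-\Phi(z))\geq c/(1+z)$ and $|R(z)|\leq K\gamma(1+z^3)\leq K$, (ii) follows. The same argument applies to $-X$.

\underline{Second step: lower bound in (i).} Assume first that $N\geq N_0$, a large universal constant. By Theorem \ref{th:signal}(iii), $\kappa_2\asymp\rho/N$, the variance of $\eta$ is $\sigma_\circ^2=\sigma^2(1+\cO(1/N))$, and its skewness is $\gamma_\circ=\gamma(1+\cO(1/N))$. Let $\varphi$ be the characteristic function of $X^\circ$. We have $Z_4\leq Z_3^{4/3}$ and $\rho/(N^3\sigma^4)\leq K\gamma^2$. So (\ref{eq:levy}) and Theorem \ref{th:signal}(ii) give, for $|v|\leq T$,
\begin{equation}
\label{eq:char}
\log\varphi(v)=-\frac{v^2}{2}-\frac{\mathrm i\gamma_\circ v^3}{6}+\cO(\gamma^{4/3}v^4),\qquad\Big|\log\varphi(v)+\frac{v^2}2\Big|\leq K\gamma|v|^3\leq\frac{v^2}{4}.
\end{equation}
Let $d=d_K(X^\circ,\mathcal N(a,b^2))$. As $\gamma\leq K$, we may assume $d\leq1/4$, and then $|a|\leq2$ by Chebyshev's inequality. By (\ref{eq:char}), for $0\leq v\leq c$,
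$$
\E\sin\big(v(X^\circ-a)\big)=-av-\gamma_\circ v^3/6+\cO(|a|v^3+\gamma v^4).
$$
Fix smooth functions $\chi_1,\chi_3$ with compact support in $(0,1)$ such that $\int\chi_k(\tau)\tau^ld\tau=\mathbf 1_{k=l}$ for $k,l\in\{1,3\}$. The function $z\mapsto\int\sin(v_0\tau(z-a))\chi_k(\tau)d\tau$ is odd about $a$, so its expectation under $\mathcal N(a,b^2)$ vanishes. Its total variation is finite and does not depend on $a$ or on $v_0>0$. Its expectation at $X^\circ$ is therefore $\cO(d)$. Using $k=1$ and $k=3$, we get
$$
|a|v_0+\gamma_\circ v_0^3\leq K\big(d+|a|v_0^3+\gamma v_0^4\big).
$$
A small universal $v_0$ gives $d\geq c\gamma$.

For $N<N_0$, it suffices to bound the distance to the Gaussian laws away from zero. Suppose that it tends to $0$ along a sequence of models. We may assume that $\alpha,M,L,N$ are constant. As $\kappa_2\leq K$, we may also assume that $\xi-\E\xi$ converges in distribution to some $\xi_\infty$. The independent sum $\eta_0+\xi_\infty$ has a continuous law, which is then a uniform limit of Gaussian laws and hence Gaussian. By Cram\'er's decomposition theorem \cite[Section XV.8]{feller}, the positive nonconstant variable $\eta_0$ would be Gaussian, which is impossible.

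\underline{Third step: proof of (iii).} We may assume that $\gamma$ is small. By (\ref{eq:sizes}), $N\geq N_0$ and $\gamma_\circ=\gamma+\cO(\gamma^{4/3})$. By (\ref{eq:char}),
$$
\big|\varphi(v)-e^{-v^2/2}(1-\mathrm i\gamma_\circ v^3/6)\big|\leq K\gamma^{4/3}(v^4+v^6)e^{-v^2/4},\qquad|v|\leq T .
$$
Esseen's inequality with cutoff $\gamma^{-2}$ gives (iii), provided that
\begin{equation}
\label{eq:decay}
\sup_{|v|\geq T}|\varphi(v)|\leq K\exp(-c\gamma^{-1/3}).
\end{equation}
To prove this, put $z=|v|/\sigma_\circ$ and $z_0=T/\sigma_\circ$. By (\ref{eq:levy}),
$$
|\E e^{\mathrm iz\eta_0}|\leq\prod_{i,j}(1+z^2/n_{ij}^2)^{-1/4}.
$$
By Theorem \ref{th:signal}, there is $c_3>0$ such that $|\E e^{\mathrm iz\xi}|\leq\exp(-c\rho z^2/N)$ for $z\leq c_3N$. Both bounds decrease with $z$, and $\log(1+y^2)\geq y^2-y^3$ for $y\geq0$. For $z_0\leq z\leq c_3N$ and $c_2$ small, we deduce
$$
\log|\varphi(v)|\leq-c\,(Z_2+\rho/N)z_0^2+Z_3z_0^3\leq-cT^2+K\gamma T^3\leq-cT^2/2 .
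$$

For $z\geq c_3N$, the product is at most $e^{-cML}$. In (\ref{eq:mix}) with $s=-\mathrm i\alpha z$, all factors have modulus at most $1$, and those with $i=1$, $j\leq N$ have modulus at most $e^{-c}$. The first row of $\lambda$ has length at least $|\lambda|/r$, and $|\lambda|$ is Poisson with mean at least $N\rho/2$. As $\rho\leq r$,
$$
|\E e^{\mathrm iz\xi}|\leq e^{-cN}+\E e^{-c|\lambda|/r}\leq2e^{-cN\rho/r}.
$$
Finally, $r\leq ML$ and (\ref{eq:sizes}) give $(ML+N\rho/r)^2\geq ML+N\rho\geq cg^2\sigma^2\geq c\gamma^{-2/3}$. This proves (\ref{eq:decay}). \qed

{\bf Proof of Theorem \ref{th:iff}.} Convergence to $\mathcal N(0,1)$ is equivalent to convergence in $d_K$. By Theorem \ref{th:main}(i), $\eta$ is thus asymptotically Gaussian if and only if $\gamma\to0$. By (\ref{eq:sizes}), this means $g\sigma\to\infty$. Now
$$
g^2\sigma^2\asymp g^2\log(1+\vartheta)+g^2\rho/N,\qquad\log(1+g^2\vartheta)\leq g^2\log(1+\vartheta)\leq g^2\vartheta\asymp gML/N .
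$$
So the condition is $\Theta\to\infty$.

Let $\Theta$ be bounded. As $g+M+L=N+1$, along a subsequence either $g\geq N/3$ or $\max(M,L)\geq N/3$. In the first case $ML+N\rho$ is bounded, and hence so are the $\omega_j$. By (\ref{eq:eta}) and the law of large numbers, $N\eta-\Tr(({\bf A}+{\bf V}_2)({\bf A}+{\bf V}_2)^*)\to0$ in probability. This gives (a).

In the second case $gr$ is bounded, and $\xi-m_1\to0$ in $L^2$ by Theorem \ref{th:signal}. As (\ref{eq:levy}) is symmetric in $M$ and $L$, we may assume $M=r$ when studying $\eta_0$. The $r$ Beta variables of section \ref{sec:null}, multiplied by $L/\alpha$, converge in distribution to the $\Gamma_i$. The means of their logarithms converge too, since $\psi(y)-\log y\to0$. This gives (b). \qed

{\bf Proof of Corollary \ref{cor}.} Here constants may depend on $\varepsilon$. We have $\gamma\asymp1/N$, and both $\sigma^2$ and the variance of $\mathcal G_N$ are of order $1$. The midpoint rule gives $\kappa_1^0-\tilde\eta_N=\cO(1/N)$ and $\kappa_2^0-\tilde\delta_N=\cO(1/N)$. The two variances thus differ by $\cO((1+\rho)/N)$.

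Let $f(\tau)=\sum_j\log(\tau+p_j)+(N-r)\log\tau+N(1-\tau)$. Then $m_1=f(x/N)$, $f'(x/N)=0$ and $f'(1)=-\rho$. Moreover, $N/2\leq-f''\leq4N$ on $[1/2,1]$. Hence
$$
\frac{\rho^2}{8N}\leq m_1-\sum_j\log(1+p_j)\leq\frac{\rho^2}{N}.
$$
The distance between $\mathcal N(\mu,\sigma^2)$ and $\mathcal G_N$ therefore lies between $c\min(1,\rho^2/N)-K/N$ and $K(1+\rho^2)/N$. By Theorem \ref{th:main}(i), the same bounds hold for $d_K(\eta,\mathcal G_N)$, and this distance is also at least $c/N$. The result follows. \qed

\end{document}
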